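\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{propC}{Proposition C}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\hf}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\sym}{sym}

\title{Average Values of Modular $L$-series: the Range of the Discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{\bf Introduction}

Let $k\ge2$ be a fixed even integer and $N$ a large prime, and write $\cF_N(k)^{\rm new}$ for the set of normalized newforms of weight $k$ on $\Gamma_0(N)$. The Hecke eigenvalues $\lambda_f(n)$ are scaled so that $\lambda_f(p)\in[-2,2]$, and $L$-functions are written without gamma factors. Put
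\[
\omega_f=\frac{\Gamma(k-1)}{(4\pi)^{k-1}}\Big(\int_{\Gamma_0(N)\backslash\mathcal H}|f|^2y^{k-2}\,dx\,dy\Big)^{-1}.
\]
The letter $D$ always denotes a negative fundamental discriminant with $\chi_D(-N)=1$. To a prime $p\ne N$ we attach the probability measure
\[
d\mu_{p,D}=\frac{1-\chi_D(p)p^{-1}}{(1-xp^{-1/2}+p^{-1})(1-\chi_D(p)xp^{-1/2}+\chi_D(p)^2p^{-1})}\,\frac{\sqrt{4-x^2}}{2\pi}\,dx
\]
on $[-2,2]$, and for an interval $J$ we set
\[
A_D(p,J)=\sum_{\substack{f\in\cF_N(k)^{\rm new}\\ \lambda_f(p)\in J}}\omega_fL(\hf,f)L(\hf,f\otimes\chi_D),\qquad A_D=A_D(p,[-2,2]).
\]
With the constant normalized as in \cite{MR}, Ramakrishnan and Rogawski \cite{RR} showed that
\begin{equation}\label{RR}
A_D(p,J)=2L(1,\chi_D)\big(\mu_{p,D}(J)+o(1)\big)\qquad(N\to\infty)
\end{equation}
for $k>2$ and fixed $D$ and $p\nmid D$. We ask how large $D$ may be in terms of $N$.

Let $\cD(X)$ be the set of $D$ with $X\le|D|<2X$, and let $\Av$ denote the mean over $\cD(X)$. Put
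\[
\Delta=2\log N-\log\log X,\qquad \cL=\log(N\log X),\qquad \cE=\cL^{C}\exp(-c\Delta^2/\cL).
\]

\begin{thmA}
There are $c,C>0$, depending only on $k$, such that the following holds for all large primes $N$ and all $X\ge N$.

{\rm(a)} If $X\le\exp(N^2)$, then $\Av\big|A_D-2L(1,\chi_D)\big|\ll\cE$, and for every prime $p\ne N$,
\[
\Av\ \sup_J\big|A_D(p,J)-2L(1,\chi_D)\mu_{p,D}(J)\big|\ll\frac{\log p}{\log N}+\cE .
\]

{\rm(b)} If $X\ge\exp(N^2)$, then $\Av\,\min(1,A_D)\ll\cE$.

The implied constants depend only on $k$.
\end{thmA}

The mean of $1/L(1,\chi_D)$ is bounded \cite{GS}. Hence \eqref{RR} holds for almost all $D$ in the range
\[
|D|\le\exp(N^{2-\eps}),
\]
where $\cE$ is at most a negative power of $N$. The exponent $2$ is best possible, since beyond $\exp(N^{2+\eps})$ one has $A_D=o(L(1,\chi_D))$ for almost all $D$. More precisely, $\cE\to0$ as soon as $|\Delta|$ exceeds a large multiple of $\sqrt{\cL\log\cL}$. The error term printed in \cite{RR} is too strong for intervals, as we explain in Section 6.

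The largest earlier range known to us is $|D|\le N^{2-\eps}$, with no exceptional $D$. It comes from the exact formula of Michel and Ramakrishnan \cite{MR}, which was generalized by Feigon and Whitehouse \cite{FW}. Other extensions of \cite{RR} are in \cite{Ne,ST,KR}. To pass $N^2$ for every $D$ one would have to improve on the Weyl bound for $L(\hf,f)L(\hf,f\otimes\chi_D)$. Humphries and Radziwi\l\l\ \cite{HR} met the same obstacle for the variance of lattice points on the sphere; see also \cite{Lu}. They showed, using \cite{RS}, that this variance is abnormally small for most radii when the caps are logarithmically large. Part (b) follows their idea. Our main work lies in part (a).

The threshold has a heuristic explanation, familiar from Derrida's random energy model \cite{De}. As $D$ varies, the mean of $L(\hf,f\otimes\chi_D)$ is carried by values near $(\log|D|)^{1/2}$, which occur with probability about $(\log|D|)^{-1/2}$. About $N$ independent forms will display such values exactly when $N>(\log|D|)^{1/2}$.

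A direct second moment argument cannot reach this threshold. Moreover, the mixed moment of the twists of two distinct forms is not known asymptotically \cite{WZ}. We therefore split the approximate functional equation into two kinds of terms.

The terms near its two ends are bounded by a large sieve inequality which loses nothing in $X$ and gains a power of $N$ from the sum over $f$ (Section 3). This extends an inequality of X.~Li \cite{Li} for a single form. We use his inflation by squares of primes and his alternation of Poisson summation with the functional equation. The self-dual quadratic symbol of the theory of double Dirichlet series (cf.\ \cite{GH}) makes the argument uniform in $N$.

The remaining terms are grouped by their distance from the ends. Each group is short enough to be truncated according to the size of its own partial Euler product, and is then compared with a random model (Section 4). Truncations of this kind are due to Radziwi\l\l\ and Soundararajan \cite{RS} and to Harper \cite{Ha}.

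In weight $2$ the theorem has a geometric meaning. Let $E_i$ run over the supersingular elliptic curves in characteristic $N$, and put $u_i=|{\rm Aut}\,E_i|/2$. Let $m_i$ be the number of the $h(D)$ curves with complex multiplication of discriminant $D$ which reduce to $E_i$. For $D<-4$, the formula of Gross (\cite{Gr}, \cite[Theorem 1.2]{CST}) gives
\[
{\rm Var}(D):=\sum_iu_i\Big(m_i-\frac{12h(D)}{(N-1)u_i}\Big)^2=h(D)\,\frac{A_D}{2L(1,\chi_D)} .
\]

\begin{corB}
Let $N\to\infty$. For almost all $D\in\cD(X)$ one has ${\rm Var}(D)\sim h(D)$ if $N\le X\le\exp(N^{2-\eps})$, and ${\rm Var}(D)=o(h(D))$ if $X\ge\exp(N^{2+\eps})$.
\end{corB}

Neither the transition window nor the exceptional set can be removed from Theorem A.

\begin{propC}
Fix $B\ge1$ and $\eps>0$, and let $N$ be large.

{\rm(a)} If $|\Delta|\le B\sqrt{\log N}$, then $A_D\le(1-\gamma)\,2L(1,\chi_D)$ for a proportion at least $\gamma$ of $\cD(X)$, where $\gamma=\gamma(B,k)>0$.

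{\rm(b)} If $(\log N)^{2+\eps}\le\log X\le N^2$, then $A_D\ge NL(1,\chi_D)$ for some $D\in\cD(X)$.
\end{propC}

Thus the condition on $\Delta$ under which we obtain \eqref{RR} for almost all $D$ is optimal up to a factor $\sqrt{\log\log N}$. We have not removed this factor, nor determined the typical value of $A_D$ inside the window. Nor do we enlarge the range in which \eqref{RR} is known for every $D$.

\section{\bf The main term}

\subsection{Known results}
The constants $c,C>0$ may change from line to line. Let $\cF$ be the set of $f\in\cF_N(k)^{\rm new}$ of root number $1$; the other forms contribute nothing. The letter $d$ denotes a fundamental discriminant of either sign, or $1$. The twist $f\otimes\chi_d$ is a newform of level $q_d={\rm lcm}(N,d^2)$. Its root number $\epsilon_d$ is the same for all $f\in\cF$, and $\epsilon_D=1$.

We have $|\cF|\ll N$ and $|\lambda_f(n)|\le\tau(n)$, and $L(\hf,f\otimes\chi_d)\ge0$ by \cite{Gu}. The P\'olya--Vinogradov inequality gives $|\cD(X)|\gg X$ for $X\ge N$. The zero-free region of \cite{GHL} gives
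\begin{equation}\label{GHL}
\log L(\sigma,\sym^2f)\ll\log\log N\quad(\sigma\ge1),\qquad \omega_f=N^{-1}(\log N)^{O(1)}.
\end{equation}
We use the large sieve inequalities of \cite[Theorem 1]{DFI} and \cite{HB}:
\begin{align}
\sum_f\omega_f\Big|\sum_{n\le Y}a_n\lambda_f(n)\Big|^2&\ll(1+Y/N)\log(2Y)\sum_n|a_n|^2,\label{LS}\\
\sum_{|d|\le M}\Big|\sum_{n\le Y}\mu^2(n)a_n\chi_d(n)\Big|^2&\ll(MY)^\eps(M+Y)\sum_n|a_n|^2.\label{HB}
\end{align}
The first, with the approximate functional equation, gives $\sum\omega_fL(\hf,f)^2\ll(\log N)^C$. For $\Re s=3/4$ and any $g\in\cF$,
\begin{equation}\label{IM}
\sum_f|L(s,\sym^2f)|^2+\sum_{f\ne g}|L(s,f\times g)|^2\ll N^{1+\eps}|s|^C.
\end{equation}
On $\Re s=\hf$, the first sum is bounded in \cite[Theorem 1.1]{IM}. The second is bounded there by \eqref{LS} and the approximate functional equation, the conductor being $N^2$. The Phragm\'en--Lindel\"of principle then gives \eqref{IM}.

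Recall also that $L(s,f\times f)=\zeta(s)L(s,\sym^2f)$. The functions $L(s,\sym^2f)$ and $L(s,f\times g)$, $f\ne g$, are entire, and for $0\le\eta\le\frac14$ they are
\begin{equation}\label{convex}
\ll(N|s|)^{C\eta}\log^4(N|s|)\qquad(\Re s\ge1-\eta).
\end{equation}

\subsection{Smoothed sums}
For a completely multiplicative $\psi$, a function $W$ on $\mathbb R$ and $w\in\mathbb C^{\cF}$, put
\[
S_f(\psi,W)=\sum_{n\ge1}\frac{\lambda_f(n)\psi(n)}{\sqrt n}W(\log n),\qquad S_w=\sum_fw_fS_f .
\]
Let $\|w\|$ be the Euclidean norm. Write $\|W\|_j=\max_{i\le j}\sup|W^{(i)}|$ and $\widehat W(s)=\int W(x)e^{sx}dx$. Let $\cW(y)$ be the set of smooth functions supported in $[y-1,y+1]$. Fix $G\in\cW(0)$ with $\sum_{y\in\mathbb Z}G(x-y)=1$, and call the functions $G(x-y)W(x)$ the \emph{unit pieces} of $W$.

The approximate functional equation is
\begin{equation}\label{AFE}
L(\hf,f\otimes\chi_D)=2S_f(\chi_D,V_{|D|}),\qquad V_u(x)=\frac1{\Gamma(k/2)}\int_{2\pi e^x/(u\sqrt N)}^\infty t^{k/2-1}e^{-t}dt .
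\end{equation}
Fix a smooth $\phi$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $W_0(x)=1-\phi(x-\frac1{10}\log N)$ and $r_D=1*\chi_D$.

\begin{prop}\label{main}
For $m\le N^{1/100}$ and $X\ge N$,
\[
\Av\Big|\sum_f\omega_fL(\hf,f)\lambda_f(m)S_f(\chi_D,W_0)-L(1,\chi_D)\frac{r_D(m)}{\sqrt m}\Big|\ll N^{-1/50}.
\]
\end{prop}

\begin{proof}
For $N\nmid nn'$, Petersson's formula for newforms \cite[\S2]{ILS} gives
\[
\sum_{f\in\cF_N(k)^{\rm new}}\omega_f\lambda_f(n)\lambda_f(n')=\one_{n=n'}+O\big((nn')^{1/4+\eps}N^{-1+\eps}\big).
\]
Write $L(\hf,f)$ as a single smooth sum of length $N^{1+\eps}$. The multiples of $N$ contribute $O(N^{-1+\eps})$, and we get
\begin{equation}\label{first}
\sum_f\omega_fL(\hf,f)\lambda_f(n)=n^{-1/2}+O(n^{1/4}N^{-1/4+\eps})\qquad(n<N).
\end{equation}
By the Hecke relations, the sum over $f$ in the Proposition is therefore
\[
\frac1{\sqrt m}\sum_{r\mid m}\chi_D(r)\sum_n\frac{\chi_D(n)}nW_0(\log rn)+O(N^{-1/6}).
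\]
To complete the inner sum we use the bound
\begin{equation}\label{char}
\Av\Big|\sum_{n\le Y}\chi_D(n)\Big|^2\ll Y^{3/2}\qquad(Y\ge1).
\end{equation}
For $Y\le X^{1/4}$, extend the average to all integers $\equiv0,1\pmod4$ and expand the square; this gives $Y^{1+\eps}+Y^4/X$. For $X^{1/4}<Y\le X$, extract the square part of $n$ and use \eqref{HB}. For $Y>X$, use the P\'olya--Vinogradov inequality. By \eqref{char} and partial summation, the omitted terms, which have $n\ge N^{9/100}$, have root mean square $O(N^{-9/400})$.
\end{proof}

The bound \eqref{char} also shows that $\Av L(1,\chi_D)^2\ll1$.

\section{\bf A bound for the sum over twists}

Put $\delta=1/400$. Fix a large integer $j_0$, put $j_1=j_0+12$, and abbreviate $\|W\|=\|W\|_{j_1}$. For $M\ge1$ let
\[
\|S_w(W)\|_M=\Big(\frac1M\sum_{M\le|d|<2M}|S_w(\chi_d,W)|^2\Big)^{1/2}.
\]

\begin{prop}\label{sieve}
For all $M\ge1$, $y\in\mathbb R$, $W\in\cW(y)$ and $w\in\mathbb C^{\cF}$,
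\[
\|S_w(W)\|_M\ll N^{1/2+\eps}\|w\|\,\|W\|\big(N^{-\delta}+e^{-\delta y}+N(e^y/M^2)^\delta\big).
\]
\end{prop}

To prove this, take $M_0\ge1$ and set
\[
\rho(M,y)=N^{-\delta}+e^{-\delta y}+N(e^y/M^2)^\delta+(M/M_0)^\delta .
\]
Clearly
\begin{equation}\label{slow}
\rho(M',y')\le e^{\delta|y-y'|+2\delta|\log(M/M')|}\rho(M,y).
\end{equation}
Let $\Lambda$ be the least constant such that, for all $M,y,W,w$ as above,
\begin{equation}\label{Lambda}
\|S_w(W)\|_M\le\Lambda\|w\|\,\|W\|\,\rho(M,y).
\end{equation}
It is finite. Indeed, \eqref{HB} and the approximate functional equation give
\[
\sum_{|d|\le M}|L(\hf+it,f\otimes\chi_d)|^2\ll_fM^{1+\delta}(1+|t|)^C,
\]
so that $\|S_w(W)\|_M\ll_NM^\delta\|w\|\|W\|$ by Mellin inversion. We shall prove $\Lambda\ll N^{1/2+\eps}$ and let $M_0\to\infty$. No implied constant in the rest of this section depends on $N$ or $M_0$.

\subsection{A self-dual symbol}
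For $m\in\mathbb Z$ and odd $n\ge1$ define
\[
\kappa(m,n)=\sum_{\nu^2\mid(m,n)}\nu\Big(\frac{m/\nu^2}{n/\nu^2}\Big),
\]
so that, by M\"obius inversion,
\begin{equation}\label{mob}
\Big(\frac mn\Big)=\sum_{\nu^2\mid(m,n)}\mu(\nu)\,\nu\,\kappa(m/\nu^2,n/\nu^2).
\end{equation}
In the definition only the term $\nu^2=(m,n)$ can be non-zero. The symbol $\kappa$ is multiplicative in $n$. It satisfies $\kappa(jm,n)=(\frac jn)\kappa(m,n)$ for $(j,n)=1$, and $\kappa(0,n)=\sqrt n\,\one_{n=\square}$.

\begin{lemma}\label{gauss}
The function $\kappa(\cdot,n)$ has period $n$, and
\[
\sum_{x\bmod n}\kappa(x,n)e^{2\pi ihx/n}=\iota_n\sqrt n\,\kappa(h,n),
\]
where $\iota_n=1$ or $i$ according as $n\equiv1$ or $3\pmod4$.
\end{lemma}

\begin{proof}
The Chinese remainder theorem and quadratic reciprocity reduce us to $n=p^j$. For even and odd $j$ respectively,
\[
\kappa(x,p^j)=\sum_{a=0}^j(-1)^ap^{\lfloor a/2\rfloor}\one_{p^a\mid x},\qquad
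\kappa(x,p^j)=\sum_{\substack{0\le a<j\\ a\ {\rm even}}}p^{a/2}\one_{p^a\mid x}\Big(\frac{x/p^a}p\Big).
\]
The Fourier transform takes the term of index $a$ to $\iota_np^{j/2}$ times the term of index $j-a$ in the first case, and of index $j-1-a$ in the second.
\end{proof}

\subsection{Poisson summation}
Take vectors $w_1,w_2$, functions $W_i\in\cW(y_i)$, and odd positive integers $a,\ell$. Put
\begin{gather*}
\alpha(n)=\frac{\one_{(n,2a)=1}}{\sqrt n}\sum_{n_1n_2=n}\ \prod_{i=1}^2\Big(W_i(\log n_i)\sum_fw_{i,f}\lambda_f(n_i)\Big),\\
Q_\nu(m)=\sum_{n:\ \nu^2\mid\ell n}\alpha(n)\kappa(m,\ell n/\nu^2),\qquad
\cN(M)=a^\delta\ell\Lambda^2\prod_{i=1}^2\|w_i\|\,\|W_i\|\,\rho(M,y_i).
\end{gather*}
Let $\lambda_f^-(r)$ be the Dirichlet coefficients of $1/L(s,f)$, so that $|\lambda_f^-(r)|\le\tau(r)$.

\begin{lemma}\label{sep}
For odd $\nu$ and $M>0$ we have $\sum_{0<|m|\le M}|Q_\nu(m)|\ll\nu^{-1+5\delta}M\cN(M)$.
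\end{lemma}

\begin{proof}
Write $4m=db^2$. Fix $b$ and a dyadic range $M'\le|d|<2M'$, and put $R=2a\ell\nu b$. Factor $n_i=r_in_i'$ with $r_i\mid R^\infty$ and $(n_i',R)=1$. The condition $\nu^2\mid\ell n$ becomes $\ell r_1r_2=\nu^2r$ for an integer $r$, and
\[
\kappa(m,\ell n/\nu^2)=\kappa(m,r)\chi_d(n_1'n_2'),\qquad|\kappa(m,r)|\le\min(b,\sqrt r)\le b^{6\delta}r^{1/2-3\delta}.
\]
The sums over $n_1'$ and $n_2'$ are now separated. After removing the factor $r_i^{-1/2}$, the $i$-th one equals
\[
\sum_{r'\mid R^2}\frac{\chi_d(r')}{\sqrt{r'}}\sum_fw_{i,f}\lambda_f(r_i)\lambda_f^-(r')S_f\big(\chi_d,W_i(\cdot+\log r_ir')\big).
\]
By \eqref{slow} and \eqref{Lambda}, its root mean square over $d$ is
\[
\ll R^\eps\tau(r_i)r_i^\delta\,\Lambda\|w_i\|\|W_i\|\rho(M',y_i).
\]
Apply Cauchy's inequality in $d$. The resulting sum over $r_1,r_2$ is
\[
\ll\sum_{r\mid R^\infty}(\nu^2r/\ell)^{-1/2+2\delta}b^{6\delta}r^{1/2-3\delta}\ll R^\eps\ell^{1/2}\nu^{-1+4\delta}b^{6\delta}.
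\]
So the pair $(b,M')$ contributes $O(\nu^{-1+5\delta}b^{7\delta}M'\cN(M'))$. By \eqref{slow}, the sum of $M'\cN(M')$ over dyadic $M'\le4M/b^2$ is $O(b^{-2+8\delta}M\cN(M))$. The sum over $b$ converges.
\end{proof}

\begin{lemma}\label{poisson}
Let $\Phi$ be smooth and supported in $\hf\le|x|\le9$. Let $\beta\in\{1,4,8\}$, $m_0\in\mathbb Z$, $M>0$ and $\theta=(\ell e^{y_1+y_2})^{1/2}/M$. Then
\begin{multline*}
\sum_{m\equiv m_0\,(8)}\Phi\Big(\frac mM\Big)\sum_n\alpha(n)\Big(\frac{\beta m}{\ell n}\Big)
=\frac M8\Big(\int\Phi\Big)\sum_{\nu\le1/\theta}\frac{\mu(\nu)}\nu\sum_{\substack{\ell n=\square\\ \nu^2\mid\ell n}}\alpha(n)\\
+O\big(\|\Phi\|_C\,M\min(1,\theta)^{0.96}\cN(M)\big).
\end{multline*}
\end{lemma}

\begin{proof}
Assume $\|\Phi\|_C\le1$. Odd squares are $1\bmod8$, so by \eqref{mob} the left side is
\[
\sum_{\nu\ {\rm odd}}\mu(\nu)\,\nu\sum_{m\equiv m_0\,(8)}\Phi(m\nu^2/M)Q_\nu(\beta m).
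\]
By Lemma \ref{sep} and \eqref{slow}, the term of index $\nu$ is $O(\nu^{-2+13\delta}M\cN(M))$. This disposes of all $\nu>1/\theta$, because $1-13\delta>0.96$.

Let $\nu\le1/\theta$, and put $n'=\ell n/\nu^2$. Poisson summation modulo $8n'$ and Lemma \ref{gauss} give
\[
\nu\sum_{m\equiv m_0\,(8)}\Phi\Big(\frac{m\nu^2}M\Big)\kappa(\beta m,n')=\frac M{8\sqrt{\ell n}}\sum_{h\in\mathbb Z}\eta_h(n')\kappa(h,n')\check\Phi\Big(\frac{hM}{8\ell n}\Big).
\]
Here $\check\Phi$ is the Fourier transform, and $\eta_h(n')=\iota_{n'}(\frac{2\beta}{n'})e^{2\pi ihm_0n'/8}$. The terms $h=0$ give the main term.

For $h\ne0$, note that $\eta_h(n')$ depends only on $n'\bmod8$. It is therefore a combination of the symbols $(\frac j{n'})$, $j=\pm1,\pm2$, with bounded coefficients, and these symbols replace $h$ by $jh$ in $\kappa$. Put $M^*=\theta^2M$. Fourier inversion in $\log n$ gives, on the support of $\alpha$,
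\[
\frac M{\sqrt{\ell n}}\check\Phi\Big(\frac{hM}{8\ell n}\Big)=\frac1\theta\int c_h(t)n^{it}dt,\qquad c_h(t)\ll\Big(1+\frac{|h|}{M^*}\Big)^{-2}(1+|t|)^{-2j_1-2}.
\]
Apply Lemma \ref{sep} to the functions $W_i(x)e^{itx}$ and the ranges $|h|\le2^jM^*$, $j\ge0$. The terms $h\ne0$ contribute
\[
\ll\theta^{-1}\nu^{-1+5\delta}M^*\cN(M^*)\le\nu^{-1+5\delta}\theta^{1-8\delta}M\cN(M).
\]
Summing over $\nu\le1/\theta$ gives $O(\theta^{1-13\delta}M\cN(M))$.
\end{proof}

\subsection{The diagonal terms}
Put
\[
\mathbf L_{f,g}(u,v)=L(1+2u,\sym^2f)L(1+2v,\sym^2g)L(1+u+v,f\times g).
\]

\begin{lemma}\label{diag}
Let $a=1$, $w_1=\bar w_2=w$ and $W_1=\overline W_2=W\in\cW(y)$, with $y\ge-1$. For odd squarefree $\nu$,
\[
\sum_{n=\square,\ \nu^2\mid n}\alpha(n)\ll\nu^{-1/2}N^\eps(1+Ne^{-y/8})\|w\|^2\|W\|_{j_0}^2 .
\]
\end{lemma}

\begin{proof}
Assume $\|W\|_{j_0}=1$. By Mellin inversion the sum is $\sum_{f,g}w_f\bar w_gI_{f,g}$, where
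\[
I_{f,g}=\frac1{(2\pi i)^2}\iint\mathbf L_{f,g}(u,v)Z_{f,g}(u,v)\widehat W_1(u)\widehat W_2(v)\,du\,dv
\]
and $Z_{f,g}$ is an Euler product. For $\Re u,\Re v\ge-1/8$, its factors are $1+O(p^{-3/2})$ at $p\nmid2\nu N$, are $O(p^{-3/4})$ at $p\mid\nu$, and are bounded at $2$ and $N$. So $Z_{f,g}\ll\nu^{-1/2}$ there.

First move the contours to $\Re u=\eps$ and $\Re v=-2\eps$. We cross a pole, at $v=-u$, only if $f=g$. In the residue the factors $e^{yu}$ and $e^{yv}$ cancel. Hence \eqref{convex} gives $I_{f,g}\ll\nu^{-1/2}N^{O(\eps)}$ for all $f,g$.

For $f\ne g$, move instead to $\Re u=\Re v=-1/8$. By Cauchy's inequality and \eqref{IM},
\[
\sum_{f\ne g}|I_{f,g}|\ll\nu^{-1/2}N^{2+\eps}e^{-y/4}.
\]
Multiplying the two bounds, we see that the off-diagonal part of the matrix $(I_{f,g})$ has Hilbert--Schmidt norm $O(\nu^{-1/2}N^{1+O(\eps)}e^{-y/8})$. The Lemma follows.
\end{proof}

\subsection{Inflation and the functional equation}

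\begin{lemma}\label{infl}
For $W\in\cW(y)$, $M\ge1$ and every $R\ge2$,
\[
\|S_w(W)\|_M\ll\|w\|\rho(M,y)\Big\{R^2N^{1/2+\eps}\Big(1+\frac{e^y}{M\sqrt N}\Big)^{2/3}\|W\|_{j_0}+\frac\Lambda R\|W\|\Big\}.
\]
\end{lemma}

\begin{proof}
Put $Y=e^y$; we may assume $y\ge-1$. Let $P=R^3(1+Y/M)^{6/5}$. Let $\psi_m(n)$ be $(\frac mn)$ for odd $n$ and $0$ for even $n$, and let $W_r=W(\cdot+\log r)$. For a prime $\varpi\in(P,2P]$, comparison of Euler factors gives
\begin{multline*}
S_f(\chi_d,W)=\sum_{r\mid2^\infty}\frac{\lambda_f(r)\chi_d(r)}{\sqrt r}S_f(\psi_{d\varpi^2},W_r)\\
-\sum_{r=\varpi,\varpi^2}\frac{\lambda_f^-(r)\chi_d(r)}{\sqrt r}S_f(\chi_d,W_r).
\end{multline*}
Sum against $w_f$ and take the root mean square over $d$ and $\varpi$. By \eqref{Lambda}, the second sum contributes $O(P^{-1/2+\delta}\Lambda\|w\|\|W\|\rho(M,y))$.

In the first sum, consider $r=1$. The integers $d\varpi^2$ are distinct. Choose $\Phi\ge0$ as in Lemma \ref{poisson}, equal to $1$ for $1\le|x|\le8$. By positivity and Lemmas \ref{poisson} and \ref{diag}, the mean square is
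\begin{multline*}
\ll\frac{\log P}{MP}\sum_m\Phi\Big(\frac m{MP^2}\Big)|S_w(\psi_m,W)|^2\\
\ll P\log P\,\|w\|^2\Big\{N^\eps(1+NY^{-1/8})\|W\|_{j_0}^2+\Big(\frac Y{MP^2}\Big)^{0.96}P^{0.02}\Lambda^2\rho(M,y)^2\|W\|^2\Big\}.
\end{multline*}
For the other $r$, the root mean square obeys the same bound with the summable factor $\tau(r)r^{-7/16}$. So $\|S_w(W)\|_M/\|w\|$ is
\[
\ll P^{0.55}N^\eps(1+N^{1/2}Y^{-1/16})\|W\|_{j_0}+P^{-0.44}(1+Y/M)^{1/2}\Lambda\rho(M,y)\|W\|.
\]
Now $P^{-0.44}(1+Y/M)^{1/2}\le1/R$ and $P^{0.55}\le R^2(1+Y/M)^{2/3}$. Finally,
\[
(1+Y/M)^{2/3}(1+N^{1/2}Y^{-1/16})\ll N^{1/2}\rho(M,y)\big(1+Y/(M\sqrt N)\big)^{2/3}.
\]
This is clear if $Y\le M$. If $Y>M$, it follows from $Y^{-1}\le Y/M^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sieve}]
We claim that, for every $R_0\ge2$,
\begin{equation}\label{contract}
\|S_w(W)\|_M\ll(R_0^2N^{1/2+\eps}+\Lambda/R_0)\|w\|\,\|W\|\,\rho(M,y).
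\end{equation}
For $e^y\le M\sqrt N$ this is Lemma \ref{infl}. Suppose that $e^y>M\sqrt N$. Treat separately the $d$ with $N\nmid d$ and those with $N\mid d$, so that $q_d\asymp q$ with $q=NM^2$ or $q=M^2$. Put $y^*=\log q-y$. Then $e^{y^*}\le M\sqrt N$ and $\rho(M,y^*)\le2\rho(M,y)$.

Let $G_{y',s}(x)=G(x-y')e^{s(x-y')}$. Mellin inversion and the functional equation give
\[
S_w(\chi_d,W)=\frac{\epsilon_d}{2\pi i}\sum_{y'\in\mathbb Z}\int_{(-1)}\Big(\frac{4\pi^2e^{y'}}{q_d}\Big)^s\frac{\Gamma(k/2-s)}{\Gamma(k/2+s)}\widehat W(s)S_w(\chi_d,G_{y',s})\,ds .
\]
For $y'\le y^*$, move the line of integration to $\Re s=\hf$. The coefficient of $S_w(\chi_d,G_{y',s})$ is then
\[
\ll\|W\|\,|s|^{2-j_1}\min\big(e^{(y'-y^*)/2},e^{y^*-y'}\big).
\]
Apply Lemma \ref{infl} to $G_{y',s}$ with $R=R_0(1+|s|)^4$, noting that $\|G_{y',s}\|_j\ll|s|^j$. Since $j_1=j_0+12$, both resulting integrands are $O(|s|^{-2})$. The sum over $y'$ converges by \eqref{slow}, as $2/3+\delta<1$. This proves \eqref{contract}.

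By the definition of $\Lambda$, we obtain $\Lambda\le C(R_0^2N^{1/2+\eps}+\Lambda/R_0)$. Take $R_0=2C$. As $\Lambda$ is finite, $\Lambda\ll N^{1/2+\eps}$.
\end{proof}

From now on we drop the last term of $\rho$, and use Lemma \ref{poisson} with $\Lambda\ll N$.

\section{\bf The random side}

\subsection{The model}
Let $\X$ be the random completely multiplicative function with $\X(N)=-1$ whose values at the primes $p\ne N$ are independent, equal to $0$ with probability $1/(p+1)$ and to each of $\pm1$ with probability $p/(2p+2)$. Fix a smooth $\Phi\ge0$ supported in $[\hf,3]$, with $\int\Phi=1$. For a function $F$ of a multiplicative function $\chi$, put
\[
\E[F]=\E[F(\X)],\qquad\E_X[F]=\frac{2\pi^2(N+1)}{3NX}\sum_D\Phi(|D|/X)F(\chi_D).
\]
Until Section 7 we take $\Phi>0$ on $[1,2]$, so that $\Av F\ll\E_X[F]$ for $F\ge0$.

\begin{prop}\label{compare}
Let $W_i$ be supported in $[-1,y_i]$, with $y_i\ge0$ and $\|W_i\|\ll1$. Suppose that $y_1+y_2\le2\log X-H$, with $H\ge0$. For $f,g\in\cF$, $\ell\ge1$ and $F=S_f(\chi,W_1)S_g(\chi,W_2)\chi(\ell)$,
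\[
\E_X[F]=\E[F]+O\big((\ell N\log X)^Ce^{-H/8}\big).
\]
If $\Phi$ is replaced by any smooth function supported in $[\hf,3]$, the main term is multiplied by $\int\Phi$ and the error by $\|\Phi\|_C$.
\end{prop}

Either sum $S$ may be replaced by $1$, on taking $W_i$ supported near $0$.

\begin{proof}
Detect the condition $\chi_D(N)=-1$ by $\hf(\chi_D(N^2)-\chi_D(N))$, and absorb $N$ or $N^2$ into $\ell$. Write $D=\beta m$, with $\beta\in\{1,4,8\}$ and $m$ odd and squarefree, and fix the class of $m$ modulo $8$. Then $\chi_D(2)$ is fixed. Factoring out powers of $2$ and passing to unit pieces, we may assume that $\ell$ and the summation variables are odd and that the $W_i$ are as in Section 3.2. This costs a power of $\log X$ in the error.

Detect squarefree $m$ by $\sum_{a^2\mid m}\mu(a)$; only $a$ prime to $2\ell$ contribute. For each $a$ apply Lemma \ref{poisson}, with $M=X/(\beta a^2)$. Here $\theta\ll a^2\sqrt\ell\,e^{-H/2}$ and $\cN(M)\ll\ell N^Ca^{9\delta}$. The errors therefore total
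\[
\ll X\ell N^C\sum_aa^{-2+9\delta}\big(a^2\sqrt\ell\,e^{-H/2}\big)^{1/4}\ll X(\ell N)^Ce^{-H/8}.
\]
Since $\alpha(n)\ll\tau_4(n)/\sqrt n$, the innermost sum in the main term of Lemma \ref{poisson} is $O(\ell\nu^{-1+\delta}(\log X)^C)$. So the sum over $\nu$ can be completed with an admissible error. When $\ell n$ is an odd square,
\[
\sum_{(a,2\ell n)=1}\frac{\mu(a)}{a^2}\sum_{\nu^2\mid\ell n}\frac{\mu(\nu)}\nu=\frac8{\pi^2}\prod_{p\mid\ell n}\frac p{p+1}.
\]
Summing over $\beta$ and the classes of $m$, we find that each of the values $1,-1,0$ of $\chi_D(2)$ receives mass $X/\pi^2$. The main term is thus $\E[F]$.
\end{proof}

Let $\E^f$ denote expectation for the product measure obtained by weighting the law of each $\X(p)$ by the positive local factor $L_p(\hf,f\otimes\X)$ and renormalizing. The next result is a form of the twisted first moment of \cite{RS} which is uniform in the level.

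\begin{prop}\label{tilt}
There are constants $C_f\asymp L(1,\sym^2f)$, independent of $X$, such that for $X\ge N^4$,
\[
\E_X[L(\hf,f\otimes\chi)\chi(\ell)]=C_f\,\E^f[\X(\ell)]+O\big((\ell N\log X)^CX^{-1/16}\big).
\]
\end{prop}

\begin{proof}
In \eqref{AFE} we may cut off smoothly at $n\approx X^{3/2}$. Write
\[
V_u(x)=\frac1{2\pi i}\int\frac{\Gamma(k/2+s)}{\Gamma(k/2)}\Big(\frac{u\sqrt N}{2\pi e^x}\Big)^s\frac{ds}s
\]
on $\Re s=1/\log X$, and apply Proposition \ref{compare} with the weight $\Phi(x)x^s$ and $H=\hf\log X-O(1)$. Up to the stated error, we get $2\int\Phi(x)\E[S_f(\X,V_{xX})\X(\ell)]\,dx$.

The Dirichlet series $\sum_n\lambda_f(n)\E[\X(n\ell)]n^{-1/2-s}$ is $L(1+2s,\sym^2f)$ times an Euler product which is holomorphic and $O(\ell)$ for $\Re s\ge-1/8$. Move the contour to that line. The residue at $s=0$ gives the main term, with
\[
C_f=2L(1,\sym^2f)\prod_p\frac{\E[L_p(\hf,f\otimes\X)]}{L_p(1,\sym^2f)}.\qedhere
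\]
\end{proof}

Given $z\ge3$, put
\[
P_f=\sum_{p\le z,\ p\ne N}\frac{\lambda_f(p)\chi(p)}{\sqrt p},\qquad\Theta_f=\sum_{p\le z,\ p\ne N}\frac{\lambda_f(p)^2}p.
\]
We have $\Theta_f=\log\log z+\log L(1+1/\log z,\sym^2f)+O(1)$. Hence, by \eqref{GHL} and independence,
\begin{equation}\label{subg}
\Theta_f=\log\log z+O(\log\cL),\qquad\E[e^{tP_f}]\le e^{t^2\Theta_f/2}\quad(t\in\mathbb R).
\end{equation}

\subsection{Sums with room to spare}
For the rest of this section assume $\Delta\ge0$, so that $\cL\asymp\log N$ and $\Delta\le2\cL$. A quantity is \emph{negligible} if it is $O(N^{-j})$ for every fixed $j$.

Let $H\ge H_0:=N^{\delta/100}$. Say that a real function $W$ has \emph{scale $H$} if it is supported in an interval of length at most $8H$ inside $[H,\log X-H]$, and $W^{(j)}\ll_jH^{-j}$ for all $j$. Fix such a $W$, and put
\[
T_f=S_f(\chi,W),\qquad K=2\lceil\cL^8\rceil,\qquad\log z=H/K^2 .
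\]
Then $\Theta_f=\log H+O(\log\cL)$. The divisor bound gives $\E[T_f^4]\ll(\log X)^C\ll N^{2C}$. By Proposition \ref{compare}, $\E_X[T_f^2]\ll N^C$ as well.

Call $h$ \emph{admissible} if it differs from a bounded constant by a function supported in $|x|\le C\cL$ whose $j$-th derivative is at most $N^CC^jj!^2$ for every $j\ge0$. The Fourier transform of the latter function is $O(N^Ce^{-c\sqrt{|\xi|}})$. Thus $h$ is a superposition of the functions $e^{i\xi x}$, of total mass $O(N^C)$, and the mass outside $|\xi|\le\cL^3$ is negligible.

\begin{lemma}\label{transfer}
Let $h_1,h_2$ be admissible, let $T,T'\in\{T_f,T_g,1\}$, and put $F=TT'h_1(P_f)h_2(P_g)$. Then $\E_X[F]-\E[F]$ is negligible.
\end{lemma}

\begin{proof}
It is enough to treat $F=TT'e^{iP}$, where $P=\xi P_f+\xi'P_g$ and $|\xi|,|\xi'|\le\cL^3$. Let $p_K$ be the Taylor polynomial of $e^{ix}$ of degree $K-1$. Then
\[
|F-TT'p_K(P)|\le(T^2+T'^2)P^K/K!.
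\]
Both $p_K(P)$ and $P^K/K!$ are combinations of values $\chi(\ell)$ with $\ell\le z^K=e^{H/K}$, and the sum of the absolute values of the coefficients is $e^{O(H/K)}$. By Proposition \ref{compare}, replacing $\E_X$ by $\E$ in the mean of $TT'p_K(P)$ or of the majorant costs $O(e^{-H/9})$, which is negligible.

Finally $\E[P^{2K}]\le(CK\cL^7)^K$ by Khintchine's inequality. By Cauchy's inequality, the expectation of the majorant is $O(N^C(C\cL^7/K)^{K/2})$, which is also negligible.
\end{proof}

\begin{lemma}\label{model}
{\rm(i)} If $f\ne g$ and $h$ is admissible, then $\E[T_fT_gh(P_f)h(P_g)]$ is negligible.

{\rm(ii)} $\E[T_f^2e^{-P_f}]\ll\cL^CH^{-1/2}$.
\end{lemma}

\begin{proof}
Let $F$ be $e^{i\xi P_f+i\xi'P_g}$ in case (i). In case (ii) let $F=e^{-P_f}$ and $g=f$. By independence,
\[
\E[T_fT_gF]=\frac1{(2\pi i)^2}\iint\mathbf L_{f,g}(u,v)\prod_pZ_p(u,v)\,\widehat W(u)\widehat W(v)\,du\,dv .
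\]
Here $Z_p$ is the expectation of the factor at $p$ of $L(\hf+u,f\otimes\X)L(\hf+v,g\otimes\X)F$, divided by the factor at $p$ of $\mathbf L_{f,g}$. For $\Re u,\Re v\ge-1/\log z$ we have $Z_N\ll1$, and $Z_p=1+O(p^{-3/2})$ for the other $p>z$.

In case (i), $|Z_p|\le1+O(1/p)$ for $p\le z$, $p\ne N$, uniformly in $\xi,\xi'$. Indeed, the product of the two local $L$-factors has modulus $1+b\X(p)+O(1/p)$ for some constant $b$, and $\E[\X(p)]=0$. There is no pole, so we may move both lines to real part $-1/\log z$. On these lines $\widehat W(u)\ll_jHe^{-K^2}(1+|u|)^{-j}$, and (i) follows from \eqref{convex}.

In case (ii), expansion of the local factors gives, for $p\le z$, $p\ne N$,
\[
Z_p=1+\frac{\lambda_f(p)^2}p\Big(\frac12-p^{-u}-p^{-v}\Big)+O(p^{-3/2}).
\]
Let $|\Re u|,|\Re v|\le2/H$. Since $\sum_{p\le z}|p^{-u}-1|/p\ll\log(2+H|u|)$, we get
\[
\prod_pZ_p\ll e^{-3\Theta_f/2}(2+H|u|)^C(2+H|v|)^C.
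\]
If $y$ is a point of the support of $W$, then $\widehat W(u)\ll_jHe^{y\Re u}(1+H|u|)^{-j}$. By \eqref{convex},
\[
\mathbf L_{f,f}(u,v)/\zeta(1+u+v)\ll\cL^C(1+|u|+|v|)^C.
\]
Move to $\Re u=1/H$ and $\Re v=-2/H$. The residue at $v=-u$ contributes $O(\cL^CHe^{-3\Theta_f/2})$. So does the remaining integral, on which $\zeta(1+u+v)\ll H(1+|u+v|)$. Since $e^{\Theta_f}=H\cL^{O(1)}$, this is (ii).
\end{proof}

\begin{prop}\label{middle}
If $w$ is real and $\|w\|\le N^{-1/2}$, then $\E_X\big|\sum_fw_fT_f\big|\ll\cE$.
\end{prop}

\begin{proof}
Put $t=\Delta/4$, $U=\log H+t$ and $U'=C_1\cL$, with $C_1$ a large constant. Using a cutoff of Gevrey class $2$, write $1=h_0+h_1+h_2$ with $0\le h_i\le1$, where the supports lie in
\[
[-U'-1,U+1],\qquad[U,U'+1],\qquad\{|x|\ge U'\}
\]
respectively. The functions $h_0$, $h_0^2$, $e^{\pm x}h_1$ and $h_2$ are then admissible. We omit negligible terms.

By Lemmas \ref{transfer} and \ref{model}, and because $h_0(x)^2\ll e^{U-x}$,
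\[
\E_X\Big|\sum_fw_fT_fh_0(P_f)\Big|^2\ll e^U\sum_fw_f^2\,\E[T_f^2e^{-P_f}]\ll\cL^C\frac{e^tH^{1/2}}N\le\cL^Ce^{-\Delta/4}.
\]
In the last step we used $H\le\log X=N^2e^{-\Delta}$.

The other two parts are estimated for each $f$ separately, which suffices because $\sum|w_f|\ll1$. Put $\eta=t/\cL\le\hf$. By Cauchy's inequality, the same two lemmas and \eqref{subg},
\begin{align*}
\big(\E_X[|T_f|h_1(P_f)]\big)^2&\le\E_X[T_f^2e^{-P_f}h_1(P_f)]\ \E_X[e^{P_f}h_1(P_f)]\\
&\ll\cL^CH^{-1/2}\cdot e^{-\eta U}H^{(1+\eta)^2/2}\\
&=\cL^Ce^{-\eta t}H^{\eta^2/2}\le\cL^Ce^{-t^2/(2\cL)}.
\end{align*}
Similarly,
\[
\big(\E_X[|T_f|h_2(P_f)]\big)^2\le\E_X[T_f^2]\,\E_X[h_2(P_f)]\ll N^Ce^{-U'^2/(2\Theta_f)},
\]
with $C$ independent of $C_1$. This is $O(1/N)$ if $C_1$ is large. As $\Delta\le2\cL$, all three parts are $O(\cE)$.
\end{proof}

\section{\bf Proof of the main theorem without the measure}

\subsection{Below the threshold}
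Assume $\Delta\ge0$. Note that any fixed negative power of $N$ is $O(\cE)$, if the constant $c$ in $\cE$ is small enough.

\begin{prop}\label{tail}
If $w$ is real and $\|w\|\le N^{-1/2}$, then $\Av|S_w(\chi_D,V_{|D|}-W_0)|\ll\cE$.
\end{prop}

\begin{proof}
We have $V_{|D|}=V_X+\int_X^{|D|}\partial_uV_u\,du$. So it suffices to bound $\Av|S_w(\chi_D,W)|$ for the functions $W=V_X-W_0$ and $W=u\partial_uV_u$, $X\le u\le2X$, which do not depend on $D$.

Put $y_0=\frac1{10}\log N$ and $y_1=\log(X\sqrt N)$. The functions $u\partial_uV_u$ and their derivatives are $O(e^{-|x-y_1|})$. The same is true of $1-V_X$ for $x\le y_1$, and of $V_X$ for $x\ge y_1$. The unit pieces with $y\le y_0$ contribute $O(1/N)$ trivially.

\smallskip
\emph{Case (i): $X\le N^{402}$.} The pieces with $y>y_1+y_0$ are negligible, by the exponential decay of the integrand in \eqref{AFE}. There remain $O(\log N)$ unit pieces, with $N^{1/10}\le Y=e^y\le XN^{3/5}$. In such a piece write $n=mb^2$ with $m$ squarefree.

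Suppose first that $m\le Y^{1/10}$. The series $\sum_b\lambda_f(mb^2)\chi_D(b^2)b^{-s}$ is $L(s,\sym^2f)$ times an Euler product which is $O(N^\eps)$ for $\Re s\ge3/4$. By Mellin inversion and \eqref{IM}, these terms contribute
\[
\ll N^\eps\sum_{m\le Y^{1/10}}m^{-3/8}Y^{-1/8}\ll N^\eps Y^{-1/16}.
\]

For $m>Y^{1/10}$, fix $b$ and put $M=Y/b^2\gg Y^{1/10}$. Apply \eqref{HB} to the sum over $m$, and then the dual form of \eqref{LS}, after factoring $(m,b)$ out of $m$. The mean square over $D$ of the sum over $m$ is
\[
\ll N^\eps\Big(1+\frac MX\Big)\frac1M\sum_{m\ll M}\mu^2(m)\Big|\sum_fw_f\lambda_f(mb^2)\Big|^2\ll N^\eps\Big(1+\frac MX\Big)\Big(\frac1M+\frac1N\Big).
\]
This is $O(N^{-1/100+\eps})$. Take square roots and sum over $b$ with weight $1/b$. The total in Case (i) is $O(N^{-1/200+\eps})$.

\smallskip
\emph{Case (ii): $X>N^{402}$.} Now $\rho(X,y)\ll N^{-\delta/10}$ for $y_0\le y\le y_1$. By Proposition \ref{sieve}, a unit piece $W'$ at $y$ contributes $O(N^\eps\rho(X,y)\|W'\|)$. By \eqref{slow}, $\sum_ye^{-|y-y_1|}\rho(X,y)\ll N^{-\delta/10}$. This settles the functions $u\partial_uV_u$.

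Put $\Omega_H(x)=\phi(x/H)\phi((\log X-x)/H)$. The unit pieces of $V_X-W_0-\Omega_{H_0}$ with $y\ge y_0$ have norm $O(e^{-|y-y_1|})$, apart from $O(H_0)$ pieces of bounded norm with $y\le y_1$. So this function contributes $O(H_0N^{-\delta/10+\eps})$, a negative power of $N$.

Finally, $\Omega_H=0$ for $H\ge\hf\log X$. Hence
\[
\Omega_{H_0}=\sum_{H=2^jH_0}(\Omega_H-\Omega_{2H}),
\]
with $O(\cL)$ non-zero terms. Each term is a sum of at most two functions of scale $H$, to which Proposition \ref{middle} applies.
\end{proof}

Take $w_f=\omega_fL(\hf,f)\lambda_f(m)$. By Section 2.1, $\|w\|\ll\tau(m)\cL^CN^{-1/2}$. So \eqref{AFE} and Propositions \ref{main} and \ref{tail} give, for $m\le N^{1/100}$,
\begin{equation}\label{hecke}
\Av\Big|\sum_f\omega_fL(\hf,f)L(\hf,f\otimes\chi_D)\lambda_f(m)-2L(1,\chi_D)\frac{r_D(m)}{\sqrt m}\Big|\ll\tau(m)\cE .
\end{equation}
The case $m=1$ is the first assertion of Theorem A(a).

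\subsection{Above the threshold}
From now on $w_f=\omega_fL(\hf,f)\ge0$ and $L_f=L(\hf,f\otimes\chi)$. By \eqref{first}, $\sum w_f\ll1$.

Suppose that $\log X\ge N$, and take $\log z=\cL^{-2}\log X$. Then $\Theta_f=\log\log X+O(\log\cL)\asymp\cL$. The powers of $P_f$ of degree $O(\cL)$ are combinations of values $\chi(\ell)$ with $\ell\le X^{o(1)}$, and the sum of the absolute values of the coefficients is $X^{o(1)}$. Propositions \ref{compare} and \ref{tilt} therefore compute their means, with or without the weight $L_f$, up to $O(X^{-c})$.

The mean of $P_f$ is $0$ under $\E$. Under $\E^f$ it is $\Theta_f+O(1)$, because $\E^f[\X(p)]=\lambda_f(p)/\sqrt p+O(1/p)$ for $p\ne N$. In both cases Hoeffding's inequality bounds the $2j$-th central moment by $2\,j!\,(2\Theta_f)^j$. Apply Markov's inequality with $j=\lfloor t^2/(2\Theta_f)\rfloor$, and use $L_f\ge0$. For $0\le t\ll\cL$ we get
\begin{equation}\label{tails}
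\E_X[\one_{P_f>t}]+\E_X[L_f\one_{P_f\le\Theta_f-t}]\ll\cL^Ce^{-t^2/(2\Theta_f)}.
\end{equation}

Now let $\Delta\le0$ and $t=|\Delta|/4$. For every $D$,
\[
\min(1,A_D)\le\sum_fw_fL_f\one_{P_f\le\Theta_f-t}+\sum_f\one_{P_f>\Theta_f-t}.
\]
By \eqref{tails}, the first sum has mean $O(\cE)$. The second has mean
\[
\ll\cL^CN(\log X)^{-1/2}e^{t}=\cL^Ce^{-|\Delta|/4}\ll\cE.
\]
This proves Theorem A(b).

\section{\bf The measure}

Write $x=2\cos\vartheta$ and $U_j(x)=\sin((j+1)\vartheta)/\sin\vartheta$, so that $\lambda_f(p^j)=U_j(\lambda_f(p))$. The $U_j$ are orthonormal for the Sato--Tate measure. By the Hecke relations, the density of $\mu_{p,D}$ with respect to that measure is $\sum_jr_D(p^j)p^{-j/2}U_j$. Hence
\[
\int U_j\,d\mu_{p,D}=r_D(p^j)p^{-j/2}.
\]
The density is bounded uniformly in $p$ and $D$.

Let $n=\lfloor\log N/(100\log p)\rfloor$. The set $\{\vartheta:2\cos\vartheta\in J\}$ is a union of at most two arcs of the circle. Selberg's construction \cite[Chapter 1]{Mo} gives even trigonometric polynomials $F^\pm$ of degree at most $n$, with bounded coefficients, which lie above and below its indicator function and satisfy $\int(F^+-F^-)\,d\vartheta\ll1/(n+1)$. Since $2\cos j\vartheta=U_j-U_{j-2}$, these are combinations of $U_0,\dots,U_n$ with bounded coefficients.

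Let $e_D(m)$ be the absolute value averaged in \eqref{hecke}. All terms of $A_D$ are non-negative, so
\[
\sup_J\big|A_D(p,J)-2L(1,\chi_D)\mu_{p,D}(J)\big|\ll\frac{L(1,\chi_D)}{n+1}+\sum_{j\le n}e_D(p^j).
\]
Average over $D$ and apply \eqref{hecke}, absorbing a factor $\cL^2$ into $\cE$. This completes the proof of Theorem A. \qed

\medskip
\noindent\emph{Remark.} In \cite{RR} the formula \eqref{RR} is stated with the error $O(N^{-k/2+\eps})$ for every interval $J$. For polynomial test functions such a bound is valid \cite[\S5]{KR}. For intervals it is not, even if the constant may depend on $J$.

Indeed, fix $D$, $p$ and $k\ge4$, and suppose that the error is $O_x(N^{-3/2})$ for each $J=[-2,x]$. By Baire's theorem, the constant is uniform on a dense subset of some interval $I$. By \eqref{RR}, the interior of $I$ carries mass $\gg1$, shared among $O(N)$ forms. So $x\mapsto A_D(p,[-2,x])$ has a jump $\gg1/N$ inside $I$. This is impossible for large $N$, as $\mu_{p,D}$ has no atoms.

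\section{\bf The limits of the range}

We prove Proposition C, now taking $\Phi$ supported in $[1,2]$.

\begin{proof}[Proof of (a)]
Take $z$ as in Section 5.2, and let $t=B\sqrt{\log N}$. Let $\mathcal G$ be the set of $D$ for which $P_f\le\Theta_f+t$ for every $f$. By \eqref{tails}, its complement has mass $O(\cL^Ce^{\Delta/2-t})=o(1)$.

Under $\E^f$, the variable $P_f$ is a sum of bounded independent terms, with mean and variance both $\Theta_f+O(1)$. So the moments of $(P_f-\Theta_f)/\sqrt{\Theta_f}$ tend to the Gaussian moments, uniformly in $f$. By Proposition \ref{tilt}, the same holds for the positive measure $F\mapsto C_f^{-1}\E_X[L_fF]$. Since $t/\sqrt{\Theta_f}\to B/\sqrt2$, there is $\gamma_0=\gamma_0(B)>0$ such that
\[
\E_X[A_D\one_{\mathcal G}]\le\sum_fw_f\E_X[L_f\one_{P_f\le\Theta_f+t}]\le(1-\gamma_0)\sum_fw_fC_f .
\]

Put $\mathfrak m=2\sum_{n\le N}\E[\X(n)]/n\asymp1$. By \eqref{char} and Proposition \ref{compare}, $\E_{X'}[2L(1,\chi)]=\mathfrak m+o(1)$ whenever $X'\ge N^{C_2}$, for a large constant $C_2$. Theorem A(a) and Proposition \ref{tilt}, both at $X'=N^{C_2}$, then give $\sum w_fC_f=\mathfrak m+o(1)$. As the mean of $L(1,\chi)^2$ is bounded, it follows that
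\[
\E_X\big[(2L(1,\chi)-A_D)\one_{\mathcal G}\big]\ge\gamma_0\mathfrak m-o(1).
\]
Let $\mathcal S$ be the set where $A_D\le(1-\gamma_0/2)\,2L(1,\chi_D)$. Then $\E_X[2L(1,\chi)\one_{\mathcal S}]\ge\gamma_0\mathfrak m/2-o(1)$. By Cauchy's inequality, $\mathcal S$ has proportion $\gg\gamma_0^2$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $y=(\log N)^{2+\eps/2}$. By \eqref{first}, $\sum_fw_f\lambda_f(p)^2\gg1$ for each $p\le y$. The forms with $w_f<N^{-2}$ contribute only $O(1/N)$ to this sum. Since $|\lambda_f(p)|\ge\lambda_f(p)^2/2$, there is an $f$ with
\[
w_f\ge N^{-2},\qquad\sum_{p\le y}\frac{|\lambda_f(p)|}{\sqrt p}\gg\frac{\sqrt y}{\log y}.
\]
Choose signs $s_p$ with $s_p\lambda_f(p)\ge0$, and let $I=\prod_{p\le y}\hf(\chi(p^2)+s_p\chi(p))$. This is the indicator function of the conditions $\chi(p)=s_p$, $p\le y$. It involves only twists $\ell\le e^{3y}=X^{o(1)}$, and $\E[I]\ge3^{-y}=X^{-o(1)}$. So Propositions \ref{compare} and \ref{tilt} give
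\[
\frac{\E_X[L_fI]}{\E_X[I]}\sim C_f\frac{\E^f[I]}{\E[I]}=C_f\exp\Big(\sum_{p\le y}\frac{|\lambda_f(p)|}{\sqrt p}+O(\log\log y)\Big)>N^{6}.
\]
Hence $A_D\ge N^4$ for some $D\in\cD(X)$, whereas $L(1,\chi_D)\ll\log X\le N^2$.
\end{proof}

\end{document}
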